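\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}

\begin{document}

\begin{center}
{\LARGE The anomalous diffusion limit of a Vlasov-Boltzmann\\[4pt]
equation: a proof without coercivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract.}
We give a short proof of the theorems of Aceves-S\'anchez and Mellet which derive a
fractional advection-diffusion equation from the linear Boltzmann equation with a
heavy-tailed equilibrium and an external field. The solutions are bounded by the
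comparison principle, and a corrected test function allows us to pass to the limit
using weak convergence alone. No coercivity estimate is needed, and one argument
covers the whole range $1\le\alpha<2$, including the critical exponent.

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

We are concerned with the limit $\eps\to0$ in the kinetic equation
\begin{equation}\label{kin}
\left\{
\begin{aligned}
&\eps^{\alpha-1}\partial_t f_\eps+v\cdot\nabla_x f_\eps
 +\eps^{\alpha-2}E\cdot\nabla_v f_\eps=\eps^{-1}Q(f_\eps)
 &&\text{in }\R^d\times\R^d\times(0,\infty),\\
&f_\eps(\cdot,\cdot,0)=f^{in}&&\text{in }\R^d\times\R^d.
\end{aligned}\right.
\end{equation}
Here $f_\eps(x,v,t)$ is a density of particles, which are accelerated by a prescribed
field $E(x,t)$ and scattered by the operator $Q(f)=Kf-\nu f$, where
\[
Kf(v)=M(v)\int\sigma(v,v')f(v')\dd v',\qquad
\nu(v)=\int\sigma(v',v)M(v')\dd v'.
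\]
The equilibrium $M$ decays like $|v|^{-d-\alpha}$, with $1\le\alpha<2$.

For $E=0$ the limit is a fractional heat equation. This was proved by Mellet, Mischler
and Mouhot \cite{MMM} with the Fourier-Laplace transform, by Mellet \cite{Me} with an
auxiliary test function, and by Ben Abdallah, Mellet and Puel \cite{BMP} with a Hilbert
expansion; see \cite{JKO} for a probabilistic approach. The scaling of the field in
\eqref{kin} was proposed in \cite{Me}, where it is observed that the usual $L^2$
estimate then fails. Aceves-S\'anchez and Mellet \cite{AM} overcame this difficulty and
showed that the field adds a drift to the limit equation. Drift terms have also been
obtained from a biased collision operator \cite{AS} and for a fractional Fokker-Planck
operator \cite{AC}. The more recent works \cite{BM,De,CMT} deal with equations without
an acceleration field, and we know of no proof of the theorems of \cite{AM} other than
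the original one.

That proof rests on the coercivity of the operator
\[
\T_a u=a\cdot\nabla_v u-Q(u),\qquad a\in\R^d,
\]
in the $L^2$ space weighted by the inverse of its equilibrium $F(\cdot,a)$, which is
obtained from the Krein-Rutman theorem. Coercivity shows that $f_\eps$ is within
$O(\eps^{\alpha/2})$ of a local equilibrium, and this rate compensates for a singular
term in the weak formulation. The drift is then found from an expansion of $F$ in $a$
with quadratic remainder when $\alpha>1$, and from a separate limit when $\alpha=1$.

We replace these steps by two observations.
\begin{itemize}
\item The function $e^{\Lambda t}F(v,\eps^{\alpha-1}E(x,t))$ is a supersolution of
\eqref{kin} for some $\Lambda$ independent of $\eps$. Together with the conservation of
mass, this bounds $f_\eps$ in the required $L^2$ space.
\item There is a test function $\psi_\eps$, close to a given $\vp(x,t)$, whose image
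under the adjoint of \eqref{kin} converges \emph{strongly}. This comes from one exact
identity, \eqref{identity} below. No singular term is left, so no rate of relaxation
is needed, and the drift is identified by an integration by parts.
\end{itemize}
We thus use neither the coercivity of $Q$ or $\T_a$, nor a decomposition of $f_\eps$,
nor the expansion of $F$. A Neumann series takes the place of the Krein-Rutman theorem,
and the limit for $E=0$ is not assumed.

Several ingredients are borrowed. The idea of comparing $f_\eps$ with $F$, the estimates
of Proposition~\ref{prop:F}, and the cancellation which gives Lemma~\ref{lem:cell}(ii)
are due to \cite{AM}, where formula \eqref{Ainv} is used following Poupaud \cite{Po}.
The contraction in Lemma~\ref{lem:cell}(i) is Doeblin's classical argument. Our test
function combines the auxiliary function of \cite{Me}, taken with a constant collision
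frequency, with the usual corrector of diffusion limits \cite{BLP,DGP}, in the spirit
of the perturbed test function method \cite{Ev}. The symbol in Lemma~\ref{lem:symbol}
is the one computed in \cite{MMM}.

\subsection{Assumptions}

The field satisfies
\begin{equation}\label{hypE}
E\in W^{1,\infty}(\R^d\times(0,\infty))^d .
\end{equation}
The function $M$ is a positive, even probability density, and for some $\gamma>0$ and
$\alpha\in[1,2)$,
\begin{equation}\label{hypM}
\lim_{|v|\to\infty}|v|^{d+\alpha}M(v)=\gamma,\qquad
|\nabla M(v)|\le\frac{C\,M(v)}{1+|v|}.
\end{equation}
The cross section is symmetric, $\sigma(v,v')=\sigma(v',v)$, and there are positive
constants $\nu_0,\nu_1,\nu_2$ such that
\begin{equation}\label{hyps}
\nu_1\le\sigma(v,v')\le\nu_2,\qquad
|\nabla_v\sigma(v,v')|+|\sigma(v,v')-\nu_0|\le\frac{C}{1+|v|}.
\end{equation}
It follows that $M$ is comparable to $(1+|v|)^{-d-\alpha}$, that
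$\nu_1\le\nu\le\nu_2$, and, using the symmetry of $\sigma$, that
\begin{equation}\label{cons}
|\nabla\nu(v)|+|\nu(v)-\nu_0|\le\frac{C}{1+|v|},\qquad
|\sigma(v,v')-\nu_0|\le\frac{C}{1+|v|+|v'|}.
\end{equation}
The initial datum satisfies
\begin{equation}\label{hypin}
0\le f^{in}\in L^1(\R^{2d})\cap L^2_{M^{-1}}(\R^{2d}),
\end{equation}
where $L^2_{M^{-1}}$ is the $L^2$ space with weight $1/M(v)$.

\subsection{Main results}

Let $f_\eps\in C([0,\infty);L^1(\R^{2d}))$ be the solution of \eqref{kin}; its
construction is recalled in Section~\ref{sec:apriori}. Set
\begin{equation}\label{kappa}
\rho^{in}=\int f^{in}\dd v,\qquad
\kappa=\frac{\gamma\nu_0^2}{c_{d,\alpha}}\int_0^\infty z^\alpha e^{-\nu_0z}\dd z,
\end{equation}
with $c_{d,\alpha}$ as in \eqref{cda}. In both theorems $T>0$ is arbitrary, and the
limit equation has the form
\begin{equation}\label{lim}
\partial_t\rho+\kappa\fl\rho+\nabla_x\cdot(U\rho)=0,\qquad\rho(\cdot,0)=\rho^{in}.
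\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:1}
Let $1<\alpha<2$ and suppose that \eqref{hypE}--\eqref{hyps} and \eqref{hypin} hold.
Then $f_\eps\rightharpoonup\rho(x,t)M(v)$ weakly-$\star$ in
$L^\infty(0,T;L^2_{M^{-1}}(\R^{2d}))$, where $\rho$ is the unique weak solution of
\eqref{lim} with $U=DE$ and
\[
D=\int\lambda(v)\otimes v\dd v,\qquad Q(\lambda)=\nabla M,\qquad\int\lambda\dd v=0 .
\]
\end{theorem}

\noindent As in \cite{AM}, the matrix $D$ acts by $DE=\int(\lambda\cdot E)\,v\dd v$.
In the critical case $M$ is replaced by the integrable solution $F(\cdot,a)$ of
\begin{equation}\label{eqF}
a\cdot\nabla_vF=Q(F),\qquad\int F\dd v=1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{AM}}]\label{thm:2}
Let $\alpha=1$ and suppose that \eqref{hypE}--\eqref{hyps} and \eqref{hypin} hold.
Then $f_\eps\rightharpoonup\rho(x,t)F(v,E(x,t))$ weakly-$\star$ in
$L^\infty(0,T;L^2_{M^{-1}}(\R^{2d}))$, where $\rho$ is the unique weak solution of
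\eqref{lim} with
\[
U=\mu(E):=\int v\,\big(F(v,E)-M(v)\big)\dd v .
\]
\end{theorem}

We check in Section~\ref{sec:F} that $\lambda$, $F$, $D$ and $\mu$ are well defined.

\begin{remark}
Two further hypotheses of \cite{AM}, that $\nu$ is even and that $|D^2_vM|\le CM$, are
not needed here. We also include the uniqueness argument for \eqref{lim}, which turns
convergence along a subsequence into convergence of the whole family.
\end{remark}

\subsection{Notations and organization of the paper}

Throughout, $0<\eps\le1$ and the constants $C$ do not depend on $\eps$. We write
\[
W(v)=\frac{M(v)}{1+|v|},\qquad\av{\psi}=\int\psi M\dd v,\qquad
H=L^2\big(\R^{2d}\times(0,T);\,M\dd x\dd v\dd t\big).
\]
A hat denotes the Fourier transform in $x$, with dual variable $k$. The operator $\fl$
has symbol $|k|^\alpha$, and $c_{d,\alpha}$ is the constant in its singular integral
representation. Equivalently (see \cite[Section 3]{DPV}),
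\begin{equation}\label{cda}
c_{d,\alpha}\int\frac{1-\cos(w\cdot k)}{|w|^{d+\alpha}}\dd w=|k|^\alpha .
\end{equation}
A weak solution of \eqref{lim} is a function $\rho\in L^\infty(0,T;L^2(\R^d))$ such
that, for all $\vp\in C_c^\infty(\R^d\times[0,T))$,
\begin{equation}\label{weaklim}
\iint\rho\,\big[\partial_t\vp-\kappa\fl\vp+U\cdot\nabla_x\vp\big]\dd x\dd t
+\int\rho^{in}\vp(\cdot,0)\dd x=0 .
\end{equation}

Section~\ref{sec:F} constructs $F$, and Section~\ref{sec:apriori} bounds $f_\eps$.
Section~\ref{sec:thm1} carries out the limit for all $\alpha\in[1,2)$ and computes the
drift for $\alpha>1$. The drift for $\alpha=1$ is computed in Section~\ref{sec:thm2}.

\section{The equilibrium function $F$}\label{sec:F}

In this section $a,a'$ range over a fixed ball of $\R^d$, on which the constants may
depend. We need the following facts about $F$.

\begin{proposition}\label{prop:F}
Equation \eqref{eqF} has a unique solution in $L^1(\R^d)$. It satisfies
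\[
C^{-1}M\le F\le CM,\qquad|\nabla_vF|\le CW,\qquad
|F(\cdot,a)-F(\cdot,a')|\le C|a-a'|\,W .
\]
\end{proposition}

For $h\in L^1(\R^d)$, integration along the lines parallel to $a$ shows that the only
integrable solution of $\nu u+a\cdot\nabla u=h$ is
\begin{equation}\label{Ainv}
R_ah(v)=\int_0^\infty e^{-\int_0^s\nu(v-\tau a)\dd\tau}\,h(v-sa)\dd s .
\end{equation}
The operator $R_a$ preserves positivity, and $\int\nu R_ah=\int h$. The ratio of
$1+|v-sa|$ to $1+|v|$ lies between $(1+s|a|)^{-1}$ and $1+s|a|$. Since $M$ and $W$ are
comparable to powers of $1+|v|$, and the exponential in \eqref{Ainv} lies between
$e^{-\nu_2s}$ and $e^{-\nu_1s}$, we get
\begin{equation}\label{weights}
C^{-1}M\le R_aM\le CM,\qquad R_aW\le CW .
\end{equation}
All the equations in $v$ that we shall meet are solved by one lemma.

\begin{lemma}\label{lem:cell}
Let $r\in\R$ and let $h\in L^1(\R^d)$ with $\int h=0$.
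\begin{itemize}
\item[(i)] There is a unique $u\in L^1(\R^d)$ such that $\T_au=h$ and $\int u=r$. It is
nonnegative if $h=0$ and $r\ge0$.
\item[(ii)] If $r=0$ and $|h|\le W$, then $|u|\le CW$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $K_1u=Ku-\nu_1M\int u$ has the nonnegative kernel
$(\sigma-\nu_1)M$, and $\int K_1u=\int(\nu-\nu_1)u$. The two conditions on $u$ are
equivalent to the single equation
\[
\nu u+a\cdot\nabla u=K_1u+h+\nu_1rM,
\]
because integrating it gives $\int u=r$. This equation reads
$u=R_aK_1u+R_a(h+\nu_1rM)$, and
\[
\int\nu\,|R_aK_1u|\le\int K_1|u|=\int(\nu-\nu_1)|u|
\le\Big(1-\frac{\nu_1}{\nu_2}\Big)\int\nu|u| .
\]
So $R_aK_1$ is a positive strict contraction of $L^1(\nu\dd v)$. Its Neumann series
gives (i), together with the bound $\|u\|_{L^1}\le C(\|h\|_{L^1}+|r|)$.

(ii) As $\int u=0$, we have $Ku=M\int(\sigma(\cdot,v')-\nu_0)u(v')\dd v'$. Hence
$|Ku|\le C\|u\|_{L^1}W\le CW$ by \eqref{hyps}, and we apply \eqref{weights} to
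$u=R_a(Ku+h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Lemma~\ref{lem:cell}(i), with $h=0$ and $r=1$, gives a unique $F$, and $F\ge0$. By
\eqref{hypM} and \eqref{hyps},
\[
\nu_1M\le KF\le\nu_2M,\qquad|\nabla KF|\le CW .
\]
Since $F=R_aKF$, the first estimate follows from \eqref{weights}. Differentiating
\eqref{Ainv} and using \eqref{cons}, we obtain the second:
\begin{align*}
|\nabla_vF(v,a)|
&\le C\int_0^\infty e^{-\nu_1s}
\Big[W(v-sa)+M(v-sa)\int_0^s\frac{\dd\tau}{1+|v-\tau a|}\Big]\dd s\\
&\le C\,W(v)\int_0^\infty e^{-\nu_1s}(1+s)^{d+4}\dd s .
\end{align*}
The difference $u=F(\cdot,a)-F(\cdot,a')$ has integral zero and solves
$\T_au=(a'-a)\cdot\nabla_vF(\cdot,a')$, so Lemma~\ref{lem:cell}(ii) gives the third.
\end{proof}

Since $F(\cdot,0)=M$ and $|v|W\le M$, the integral defining $\mu$ converges absolutely.
Lemma~\ref{lem:cell} with $a=0$ and $h=-\partial_{v_j}M$ provides $\lambda$, with
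$|\lambda|\le CW$, so $D$ is well defined too.

\section{A priori estimate}\label{sec:apriori}

We write \eqref{kin} as
\begin{equation}\label{kin2}
X_\eps f_\eps=\eps^{-\alpha}Q(f_\eps),\qquad
X_\eps=\partial_t+\eps^{1-\alpha}v\cdot\nabla_x+\eps^{-1}E\cdot\nabla_v .
\end{equation}
The vector field $X_\eps$ is Lipschitz and divergence free, so its flow preserves the
Lebesgue measure. As $K$ is bounded on $L^1$, for any datum $f^{in}\in L^1$ the
solution is the limit in $C([0,T];L^1)$ of the iterates
\[
f^0=0,\qquad(X_\eps+\eps^{-\alpha}\nu)f^{n+1}=\eps^{-\alpha}Kf^n,\qquad
f^{n+1}|_{t=0}=f^{in},
\]
and its integral over $\R^{2d}$ is constant in time.

Call $G\ge0$ a \emph{supersolution} if it is absolutely continuous along almost every
characteristic of $X_\eps$ and $X_\eps G\ge\eps^{-\alpha}Q(G)$. In that case
$(X_\eps+\eps^{-\alpha}\nu)(G-f^{n+1})\ge\eps^{-\alpha}K(G-f^n)$, and induction on $n$
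gives the comparison principle: if $0\le f^{in}\le G|_{t=0}$, then $0\le f_\eps\le G$.

\begin{proposition}\label{prop:bound}
There are constants $C$ and $\Lambda$, independent of $\eps$, such that
\[
\|f_\eps(t)\|^2_{L^2_{M^{-1}}}\le Ce^{\Lambda t}\,\|f^{in}\|^2_{L^2_{M^{-1}}}
\qquad\text{for }t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $F_\eps(x,v,t)=F(v,\eps^{\alpha-1}E(x,t))$. By Proposition~\ref{prop:F} and
\eqref{hypE}, this function is Lipschitz, and
$|\partial_tF_\eps|+|\nabla_xF_\eps|\le C\eps^{\alpha-1}W$. The chain rule holds along
almost every characteristic, since the flow preserves null sets. Using \eqref{eqF},
\[
\big|X_\eps F_\eps-\eps^{-\alpha}Q(F_\eps)\big|
=\big|\partial_tF_\eps+\eps^{1-\alpha}v\cdot\nabla_xF_\eps\big|
\le C(1+|v|)W\le\Lambda F_\eps .
\]
Thus $G_\eps=C_0e^{\Lambda t}F_\eps$ is a supersolution, and we fix $C_0$ so that
$M\le G_\eps\le Ce^{\Lambda t}M$.

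Let $h_\eps\ge0$ be the solution of \eqref{kin2} with the integrable datum
$(f^{in})^2/M$. For every $\tau>0$, the supersolution
$\frac12(\tau G_\eps+h_\eps/\tau)$ lies above $f^{in}$ at $t=0$, and hence above
$f_\eps$. Taking the infimum over rational $\tau$ yields
\[
f_\eps^2\le G_\eps h_\eps\le Ce^{\Lambda t}Mh_\eps\qquad\text{a.e.}
\]
(this is the Cauchy-Schwarz inequality for a positive operator). We divide by $M$,
integrate, and use the conservation of the mass of $h_\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

The lemmas and propositions of this section hold for all $\alpha\in[1,2)$. The adjoint
of $Q$ is
\[
Q^*\psi(v)=\int\sigma(v,v')M(v')\,[\psi(v')-\psi(v)]\dd v',
\]
and $Q(M\psi)=MQ^*\psi$. Let $S$ be given by the same formula with $\sigma-\nu_0$ in
place of $\sigma$, so that
\begin{equation}\label{split}
Q^*\psi=-\nu_0\psi+\nu_0\av{\psi}+S\psi .
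\end{equation}
By \eqref{cons}, $S$ absorbs one power of the velocity:
\begin{equation}\label{gain}
|S(b\psi)|\le C\big(|\psi|+\av{|\psi|}\big)\qquad\text{whenever }|b(v)|\le C(1+|v|).
\end{equation}

Fix a bounded Lipschitz function $p:\R^d\to\R^d$ with $\av p=0$, to be chosen later,
and set
\[
b(v)=\frac{v}{\nu_0}+p(v),\qquad q=Sb-\nu_0p .
\]
The function $q$ is bounded, by \eqref{gain}. For
$\vp\in C_c^\infty(\R^d\times[0,T))$, let
\begin{equation}\label{chi}
\chi_\eps=\int_0^\infty\nu_0e^{-\nu_0z}\vp(x+\eps vz,t)\dd z,
\qquad\text{so that}\qquad
\nu_0\chi_\eps-\eps v\cdot\nabla_x\chi_\eps=\nu_0\vp .
\end{equation}
Our test function is
\begin{equation}\label{psi}
\psi_\eps=\vp+\eps\,b\cdot\nabla_x\chi_\eps=\chi_\eps+\eps\,p\cdot\nabla_x\chi_\eps ,
\end{equation}
where the two expressions agree by \eqref{chi}.

\begin{proposition}\label{prop:test}
Suppose that $\alpha=1$ or that $q=0$. Then, strongly in $H$,
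\[
X_\eps\psi_\eps+\eps^{-\alpha}Q^*\psi_\eps\longrightarrow
\partial_t\vp-\kappa\fl\vp+\big(q+(E\cdot\nabla_v)b\big)\cdot\nabla_x\vp .
\]
Moreover $\psi_\eps|_{t=0}\to\vp|_{t=0}$ in $L^2(M\dd x\dd v)$.
\end{proposition}

The fractional Laplacian comes from the next lemma, which we prove right after the
proposition.

\begin{lemma}\label{lem:symbol}
The function $\delta_\eps=\chi_\eps-\vp$ satisfies
\[
\|\nabla_x\delta_\eps\|_H\le C\eps^{\alpha/2},\qquad
\nu_0\eps^{-\alpha}\av{\delta_\eps}\to-\kappa\fl\vp\quad\text{in }H .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:test}]
We use the second expression in \eqref{psi} for the first two lines below, and the
first expression for the third line:
\begin{align*}
(\eps v\cdot\nabla_x-\nu_0)\psi_\eps&=-\nu_0\vp-\eps\nu_0\,p\cdot\nabla_x\vp,\\
\nu_0\av{\psi_\eps}&=\nu_0\vp+\nu_0\av{\delta_\eps}
 +\eps\nu_0\av{p\cdot\nabla_x\delta_\eps},\\
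S\psi_\eps&=\eps\,(Sb)\cdot\nabla_x\vp+\eps\,S(b\cdot\nabla_x\delta_\eps).
\end{align*}
By \eqref{split}, their sum is
\begin{equation}\label{identity}
(\eps v\cdot\nabla_x+Q^*)\psi_\eps
=\nu_0\av{\delta_\eps}+\eps\,q\cdot\nabla_x\vp
+\eps\big[\nu_0\av{p\cdot\nabla_x\delta_\eps}+S(b\cdot\nabla_x\delta_\eps)\big].
\end{equation}
Divide by $\eps^\alpha$. On the right, the first term tends to $-\kappa\fl\vp$ by
Lemma~\ref{lem:symbol}. The second equals $q\cdot\nabla_x\vp$, since
$\eps^{1-\alpha}q=q$ under either hypothesis. By \eqref{gain}, the norm of the third is
at most $C\eps^{1-\alpha}\|\nabla_x\delta_\eps\|_H\le C\eps^{1-\alpha/2}$, which tends
to zero.

For the derivatives in $t$ and $v$, note that
\begin{equation}\label{m}
\hat\chi_\eps=m_\eps\hat\vp,\qquad
\hat\psi_\eps=(1+i\eps\,p\cdot k)\,m_\eps\hat\vp,\qquad
m_\eps=\frac{\nu_0}{\nu_0-i\eps v\cdot k},
\end{equation}
and therefore
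\[
\eps^{-1}\partial_{v_j}\hat\psi_\eps
=i\Big[(1+i\eps\,p\cdot k)\,m_\eps^2\,\frac{k_j}{\nu_0}
+m_\eps\,\partial_{v_j}p\cdot k\Big]\hat\vp .
\]
We have $|m_\eps|\le1$ and $m_\eps\to1$ pointwise, while $\hat\vp$ decays rapidly in
$k$. Plancherel's theorem and dominated convergence give
$\eps^{-1}\partial_{v_j}\psi_\eps\to\partial_{v_j}b\cdot\nabla_x\vp$ and
$\partial_t\psi_\eps\to\partial_t\vp$ in $H$, as well as the convergence at $t=0$.
Since $E$ is bounded, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:symbol}]
By \eqref{m}, $\hat\delta_\eps=(m_\eps-1)\hat\vp$, and
$\operatorname{Re}(1-m_\eps)=|1-m_\eps|^2=g(\eps v\cdot k)$, where
\[
g(y)=\frac{y^2}{\nu_0^2+y^2}=\int_0^\infty\nu_0e^{-\nu_0z}(1-\cos zy)\dd z .
\]
The imaginary part of $m_\eps$ is odd in $v$ and $M$ is even. With $w=\eps v$, we thus
have
\[
\ell_\eps(k):=\eps^{-\alpha}\av{1-m_\eps}=\eps^{-\alpha}\av{|1-m_\eps|^2}
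=\int g(w\cdot k)\,\eps^{-d-\alpha}M(w/\eps)\dd w .
\]
The weight $\eps^{-d-\alpha}M(w/\eps)$ is at most $C|w|^{-d-\alpha}$ and tends to
$\gamma|w|^{-d-\alpha}$. By \eqref{cda} and \eqref{kappa},
\[
\gamma\int\frac{g(w\cdot k)}{|w|^{d+\alpha}}\dd w
=\frac{\gamma}{c_{d,\alpha}}\int_0^\infty\nu_0e^{-\nu_0z}|zk|^\alpha\dd z
=\frac{\kappa}{\nu_0}|k|^\alpha .
\]
Hence $0\le\ell_\eps(k)\le C|k|^\alpha$ and $\nu_0\ell_\eps(k)\to\kappa|k|^\alpha$. Both
claims now follow from Plancherel's theorem, because
$\|\nabla_x\delta_\eps\|_H^2=C\eps^\alpha\iint\ell_\eps|k|^2|\hat\vp|^2\dd k\dd t$ and
the Fourier transform of $\eps^{-\alpha}\av{\delta_\eps}$ is $-\ell_\eps\hat\vp$.
\end{proof}

To obtain the convergence of the whole family we use a standard uniqueness result,
whose proof is recalled at the end of the section.

\begin{lemma}\label{lem:uniq}
If $U$ and $\nabla_xU$ are bounded, then \eqref{lim} has at most one weak solution.
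\end{lemma}

We can now pass to the limit. Let $E_0=E$ if $\alpha=1$, and $E_0=0$ if $\alpha>1$.

\begin{proposition}\label{prop:limit}
Suppose that $\alpha=1$ or that $q=0$. Then $f_\eps\rightharpoonup\rho\,F(v,E_0)$
weakly-$\star$ in $L^\infty(0,T;L^2_{M^{-1}}(\R^{2d}))$, where $\rho$ is the unique
weak solution of \eqref{lim} with
\begin{equation}\label{U}
U=\int\big(q+(E\cdot\nabla_v)b\big)\,F(v,E_0)\dd v .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound}, every sequence $\eps\to0$ has a subsequence along
which $f_\eps$ has a weak-$\star$ limit $f$. Along it,
$\iiint f_\eps\Phi_\eps\to\iiint f\Phi$ whenever $\Phi_\eps\to\Phi$ in $H$. The weak
form of \eqref{kin2} is
\begin{equation}\label{weak}
\iiint f_\eps\,\big(X_\eps\psi+\eps^{-\alpha}Q^*\psi\big)\dd x\dd v\dd t
+\iint f^{in}\psi|_{t=0}\dd x\dd v=0 .
\end{equation}

First fix $\psi\in C_c^\infty(\R^{2d}\times(0,T))$ and multiply \eqref{weak} by
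$\eps^\alpha$. In the limit, $\iiint f\,(E_0\cdot\nabla_v\psi+Q^*\psi)=0$. So for
almost every $(x,t)$, the function $f(x,\cdot,t)\in L^2_{M^{-1}}(\R^d)\subset L^1(\R^d)$
lies in the kernel of $\T_{E_0(x,t)}$. Lemma~\ref{lem:cell}(i) gives $f=\rho F(v,E_0)$,
with $\rho=\int f\dd v\in L^\infty(0,T;L^2(\R^d))$.

Next take $\psi=\psi_\eps$. This is justified by truncation and mollification, because
$f_\eps$ is integrable, while $\psi_\eps$ is bounded and Lipschitz, vanishes near
$t=T$, and has $v\cdot\nabla_x\psi_\eps$ bounded by \eqref{chi}. By
Proposition~\ref{prop:test}, the limit of \eqref{weak} is \eqref{weaklim}, with $U$
given by \eqref{U}.

This field $U$ is bounded and Lipschitz, by \eqref{hypE} and Proposition~\ref{prop:F}.
By Lemma~\ref{lem:uniq}, the limit does not depend on the subsequence.
\end{proof}

It only remains to choose $p$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
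Since $\alpha>1$, the function $vM$ is integrable, with integral zero.
Lemma~\ref{lem:cell}(i) with $a=0$ provides $b$ such that $Mb\in L^1$, $\av b=0$ and
$-Q(Mb)=vM$, that is, $Q^*b=-v$. Explicitly, $\nu b=v+\beta$, where
$\beta(v)=\int\sigma(v,v')M(v')b(v')\dd v'$ is bounded and Lipschitz. By \eqref{cons},
\[
p:=b-\frac v{\nu_0}=\frac1\nu\Big(\beta+\frac{\nu_0-\nu}{\nu_0}\,v\Big)
\]
is bounded and Lipschitz, and $\av p=0$. By \eqref{split},
$q=Q^*b+\nu_0(b-p)=0$. Proposition~\ref{prop:limit} therefore applies, with
$F(v,E_0)=M$ and
\begin{align*}
U&=\int M\,(E\cdot\nabla_v)b\dd v=-\int(E\cdot\nabla M)\,b\dd v
=-\int Q(E\cdot\lambda)\,b\dd v\\
&=-\int(E\cdot\lambda)\,Q^*b\dd v=\int(E\cdot\lambda)\,v\dd v=DE .
\end{align*}
All these integrals converge absolutely, as $|b|\le C(1+|v|)$ and
$|\lambda|+|\nabla M|\le CM$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniq}]
We follow the commutator argument of Friedrichs, as in \cite{DL}. Let $\rho$ be a weak
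solution with zero initial datum, let $\eta_n$ be a standard mollifier in $x$, and put
$\rho_n=\eta_n*\rho$. Then $\rho_n$ is Lipschitz in time with values in $L^2$, vanishes
at $t=0$, and solves
\[
\partial_t\rho_n+\kappa\fl\rho_n+\nabla\cdot(U\rho_n)
=r_n:=\nabla\cdot\big(U\rho_n-\eta_n*(U\rho)\big).
\]
At a fixed time,
\[
r_n(x)=(\nabla\cdot U)\rho_n(x)
+\int\nabla\eta_n(x-y)\cdot\big(U(x)-U(y)\big)\rho(y)\dd y,
\]
so $\|r_n\|_{L^2}\le C\|\rho\|_{L^2}$ uniformly in $n$. The definition of $r_n$ shows
that $r_n\to0$ in $L^2$ when $\rho\in H^1$, and hence, by density, when $\rho\in L^2$.
By dominated convergence, $r_n\to0$ in $L^2(\R^d\times(0,T))$. Since $\fl$ is
nonnegative,
\[
\frac{\mathrm d}{\mathrm dt}\|\rho_n\|_{L^2}^2
\le\big(1+\|\nabla\cdot U\|_{L^\infty}\big)\|\rho_n\|_{L^2}^2+\|r_n\|_{L^2}^2 .
\]
Gronwall's lemma and the limit $n\to\infty$ give $\rho=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

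For $\alpha=1$, Proposition~\ref{prop:limit} places no condition on $q$, and we take
$p=0$. Then $b=v/\nu_0$ and $q=Sv/\nu_0$. We obtain
$f_\eps\rightharpoonup\rho F(v,E)$, where $\rho$ solves \eqref{lim} with
\[
\nu_0U=E+\int F(v,E)\,Sv\dd v .
\]
To identify $U$, write equation \eqref{eqF} for $F=F(\cdot,E)$ as
\[
E\cdot\nabla_vF=\nu_0(M-F)
+\int\big(\sigma(v,v')-\nu_0\big)\big[M(v)F(v')-M(v')F(v)\big]\dd v' .
\]
We multiply by $v$ and integrate. Every term converges absolutely, by
Proposition~\ref{prop:F} and \eqref{cons}. Integrating by parts on the left, and
exchanging $v$ and $v'$ in the term containing $M(v)F(v')$, we find
\[
-E=-\nu_0\,\mu(E)+\int F(v,E)\,Sv\dd v .
\]
Hence $U=\mu(E)$, and Theorem~\ref{thm:2} is proved. \qed

\end{document}
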